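\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\FCb}{\mathcal{F}C_b}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ds}{\partial_\star}

\title{A short proof of the Hausdorff--Gauss representation\\ of the perimeter on the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the work of De Giorgi and Federer, the perimeter measure of a set in Euclidean space is the one-codimensional Hausdorff measure on its measure-theoretic boundary. Hino proved the corresponding theorem on an abstract Wiener space, with the Hausdorff--Gauss measure in place of the Hausdorff measure. We give a short proof of his theorem in full generality. The perimeter measure is disintegrated along a finite-dimensional subspace, and one integration by parts identifies its conditional measures. The proof needs no estimate on the perimeters of sections, no smoothing, and no slicing of one section by another.
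\end{abstract}

\section{Introduction}

A Borel set $C\subset\R^m$ has \emph{locally finite perimeter} if the distributional gradient of $\bone_C$ is an $\R^m$-valued Radon measure. This measure is carried by the \emph{measure-theoretic boundary}
\[
\ds C=\left\{x\in\R^m \,\middle|\,
\limsup_{r\to0}\frac{\cL^m(B(x,r)\cap C)}{r^m}>0,\quad
\limsup_{r\to0}\frac{\cL^m(B(x,r)\setminus C)}{r^m}>0\right\},
\]
where $\cL^m$ is the Lebesgue measure and $B(x,r)$ is a closed ball. Its total variation is described by the spherical Hausdorff measure
\[
\cS^{m-1}(D)=\lim_{\varepsilon\downarrow0}\ \inf\sum_i\omega_{m-1}r_i^{m-1},\qquad D\subset\R^m.
\]
The infimum runs over the at most countable coverings of $D$ by open balls of radii $r_i<\varepsilon$, and $\omega_{m-1}$ is the volume of the unit ball of $\R^{m-1}$.

\begin{thm}[De Giorgi, Federer]\label{th:euclid}
Let $C\subset\R^m$ be a Borel set, $\kappa$ a positive Radon measure on $\R^m$, and $w\colon\R^m\to\R^m$ a locally bounded Borel map. If
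\[
-\int_C\nabla\varphi\,d\cL^m=\int_{\R^m}\varphi\,w\,d\kappa
\qquad\text{for all }\varphi\in C_c^1(\R^m),
\]
then $|w|\,d\kappa=\bone_{\ds C}\,d\cS^{m-1}$.
\end{thm}

The hypothesis says that $C$ has locally finite perimeter, with perimeter measure $|w|\,d\kappa$. The conclusion for the ordinary Hausdorff measure $\cH^{m-1}$, together with the countable rectifiability of $\ds C$, is in \cite[Sections 5.7.3 and 5.8]{EG}. On rectifiable sets $\cH^{m-1}$ and $\cS^{m-1}$ agree \cite[Theorem 3.2.26]{Fed}.

On an abstract Wiener space $(E,H,\mu)$, Fukushima and Hino \cite{FH} attached to each set $A$ of finite perimeter a measure $\|A\|_E$ and a unit vector field $\sigma_A$. Hino \cite{Hi} then defined a measure-theoretic boundary $\ds A$ and showed that $\|A\|_E$ is the restriction to $\ds A$ of the Hausdorff--Gauss measure of Feyel and de La Pradelle \cite{FL}. Ambrosio, Miranda and Pallara \cite{AMP} gave a second proof; our description of it follows \cite{AF,AFR,MNP}.

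Both proofs have two stages. The first is a slicing formula, which recovers a part of $\|A\|_E$ by integrating the perimeter measures of the sections of $A$ parallel to a finite-dimensional subspace (\cite[Propositions 3.1--3.5]{Hi}, \cite[Theorem 4.2]{AMP}). The second compares the boundaries of sections of different dimensions and passes to the limit. Ambrosio, Figalli and Runa \cite{AFR} showed in a few lines, for reduced boundaries, how the slicing formula implies that $\|A\|_E$ is carried by the limiting boundary. The main burden is therefore the slicing formula. If one starts from the sections, one has to show that they have finite perimeter, that their perimeter measures can be integrated over the parameter, and that this integration commutes with taking total variations.

In this article we start from $\|A\|_E$ instead, and cut it into conditional measures. These are finite, measurable in the parameter, and have the right integral by construction. The integration by parts formula on $E$ then turns directly into the hypothesis of Theorem~\ref{th:euclid} on almost every section, so none of the three facts above needs a proof of its own. The resulting identity, Proposition~\ref{prop:key}, gives Hino's theorem by monotone convergence. Apart from the results that define the two measures being compared, we use only Theorem~\ref{th:euclid} and textbook measure theory.

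The identity itself is known, since it is the slicing formula combined with Theorem~\ref{th:euclid}; our contribution is its short derivation. The tool comes from the theory of differentiable measures. It is classical there that differentiability passes to conditional measures \cite{Bo}, and that several measures can be disintegrated over one dominating measure (see \cite{BPS}). The first paragraph of our proof of Theorem~\ref{th:main} is a pointwise form of the argument of \cite{AFR} mentioned above.

Section~2 contains the definitions and the statement of the theorem, and Section~3 its proof. In Section~4 we compare the argument with the earlier ones and record a consequence for the boundary.

\section{Framework and main result}

We keep the notation of \cite{Hi}. Let $E$ be a separable Banach space with a nondegenerate centered Gaussian measure $\mu$ and Cameron--Martin space $H$. We make the usual identifications $E^*\subset H\subset E$, so that $l(h)=\la l,h\ra_H$ for $l\in E^*$ and $h\in H$. Borel $\sigma$-fields are written $\fB(\cdot)$. We take $E$ to be infinite-dimensional; otherwise the same proof applies with $F_m=E$ for all large $m$.

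Let $\FCb^1(E)$ consist of the functions $f(h_1(\cdot),\dots,h_n(\cdot))$ with $n\ge1$, $h_i\in E^*$ and $f\in C_b^1(\R^n)$. Let $\FCb^1(E\to E^*)$ be the linear span of the fields $ul$ with $u\in\FCb^1(E)$ and $l\in E^*$. On such fields the adjoint of the $H$-gradient is given by
\begin{equation}\label{eq:div}
\nabla^*(ul)(z)=-\partial_lu(z)+u(z)\,l(z).
\end{equation}
A set $A\in\fB(E)$ has \emph{finite perimeter} if $\int_A\nabla^*G\,d\mu$ stays bounded as $G$ runs over the elements of $\FCb^1(E\to E^*)$ with $|G|_H\le1$.

\begin{thm}[{\cite[Theorem 3.9]{FH}}]\label{th:FH}
If $A$ has finite perimeter, there are a finite Borel measure $\|A\|_E$ on $E$ and a Borel map $\sigma_A\colon E\to H$ with $|\sigma_A|_H=1$ such that
\begin{equation}\label{eq:ibp}
\int_A\nabla^*G\,d\mu=\int_E\la G,\sigma_A\ra_H\,d\|A\|_E,
\qquad G\in\FCb^1(E\to E^*).
\end{equation}
The measure is unique, and $\sigma_A$ is unique up to $\|A\|_E$-null sets.
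\end{thm}

Let $F\subset E^*$ be a subspace of finite dimension $m\ge1$. The inner product of $H$ makes it a Euclidean space. For an orthonormal basis $h_1,\dots,h_m$ of $F$, put
\[
p_F(z)=\sum_{i=1}^mh_i(z)h_i,\qquad q_F(z)=z-p_F(z),\qquad \tilde F=\ker p_F .
\]
On $H$, the map $p_F$ is the orthogonal projection onto $F$. Writing $z=x+y$ with $x\in F$ and $y\in\tilde F$ identifies $E$ with $F\times\tilde F$, and
\begin{equation}\label{eq:product}
\mu(dz)=\xi(x)\,\cL^m(dx)\,\mu_{\tilde F}(dy),\qquad
\xi(x)=(2\pi)^{-m/2}e^{-|x|_H^2/2},\quad \mu_{\tilde F}=\mu\circ q_F^{-1}.
\end{equation}
The section of $B\subset E$ at $y\in\tilde F$ is $B_y=\{x\in F\mid x+y\in B\}$. Set
\begin{equation}\label{eq:rhoF}
\theta_F(dx)=\xi(x)\,\cS^{m-1}(dx),\qquad
\rho_F(B)=\int_{\tilde F}\theta_F(B_y)\,\mu_{\tilde F}(dy).
\end{equation}

Fix an orthonormal basis $\{l_i\}_{i=1}^\infty$ of $H$ contained in $E^*$, and let $F_m$ be the span of $l_1,\dots,l_m$. The next definition rests on two facts from \cite[Propositions 3 and 6]{FL}. For $B\in\fB(E)$, the integrand in \eqref{eq:rhoF} is $\mu_{\tilde F}$-measurable, so that $\rho_F$ is a Borel measure; and $\rho_{F_m}(B)$ is nondecreasing in $m$.

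\begin{defn}
The \emph{one-codimensional Hausdorff--Gauss measure} is
\begin{equation}\label{eq:rho}
\rho(B)=\lim_{m\to\infty}\rho_{F_m}(B).
\end{equation}
\end{defn}

As an increasing limit of measures, $\rho$ is a measure on $\fB(E)$. Let $\fM^\rho(E)$ be the completion of $\fB(E)$ under $\rho$. Formulas \eqref{eq:rhoF} and \eqref{eq:rho} remain valid for the completed measure, because a Borel $\rho$-null set is $\rho_{F_m}$-null for each $m$, and so almost all its sections are $\theta_{F_m}$-null.

\begin{defn}[\cite{Hi}]
For $A\in\fB(E)$, let $\ds^FA=\{x+y\mid y\in\tilde F,\ x\in\ds(A_y)\}$, where $\ds(A_y)$ is taken in the Euclidean space $F$. The \emph{measure-theoretic boundary} of $A$ is
\[
\ds A=\bigcup_{n=1}^\infty\bigcap_{m=n}^\infty\ds^{F_m}A .
\]
\end{defn}

These sets are Borel. Indeed, for $D=A$ or $D=E\setminus A$ and $z=x+y$, the quantity
\[
r^{-m}\cL^m(B(x,r)\cap D_y)=r^{-m}\int_{B(0,r)}\bone_D(z+x')\,\cL^m(dx')
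\]
is Borel in $z$ by Fubini's theorem. It is continuous in $r>0$, so its upper limit as $r\to0$ can be taken along the rationals.

We can now state the theorem to be proved.

\begin{thm}[{Hino \cite[Theorem 2.11]{Hi}}]\label{th:main}
If $A\in\fB(E)$ has finite perimeter, then
\begin{equation}\label{eq:main}
\|A\|_E(B)=\rho(B\cap\ds A),\qquad B\in\fB(E).
\end{equation}
Consequently,
\begin{equation}\label{eq:green}
\int_A\nabla^*G\,d\mu=\int_{\ds A}\la G,\sigma_A\ra_H\,d\rho,
\qquad G\in\FCb^1(E\to E^*).
\end{equation}
Moreover, the restriction of $(\rho,\fM^\rho(E))$ to $\ds A$ is the completion of $(\|A\|_E,\fB(\ds A))$.
\end{thm}

\section{Proof}

Fix $A\in\fB(E)$ of finite perimeter, and write $\nu=\|A\|_E$ and $\sigma=\sigma_A$. We use two standard facts of measure theory.
\begin{enumerate}
\item[(a)] A finite signed Borel measure on a separable Banach space is determined by its Fourier transform.
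\item[(b)] Let $Y$ be a Polish space and $\kappa$ a finite Borel measure on $\R^m\times Y$ whose marginal on $Y$ is absolutely continuous with respect to a finite Borel measure $\lambda$. Then $\kappa(dx\,dy)=\kappa_y(dx)\,\lambda(dy)$ for a Borel kernel $\{\kappa_y\}_{y\in Y}$ of finite measures on $\R^m$.
\end{enumerate}
In (b), $\kappa_y$ is the regular conditional distribution of $x$ given $y$ \cite[Section 10.2]{Du}, multiplied by the density of the marginal with respect to $\lambda$.

\begin{prop}\label{prop:key}
For every subspace $F\subset E^*$ of finite dimension $m\ge1$,
\begin{equation}\label{eq:key}
\int_B|p_F\sigma|_H\,d\nu=\rho_F(B\cap\ds^FA),\qquad B\in\fB(E).
\end{equation}
\end{prop}

\begin{proof}
Put $v=p_F\sigma$ and $\lambda=(\mu+\nu)\circ q_F^{-1}$. Let $a\colon\tilde F\to[0,1]$ be a Borel density of $\mu_{\tilde F}$ with respect to $\lambda$. By \eqref{eq:product} and (b),
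\[
\mu(dz)=a(y)\,\xi(x)\,\cL^m(dx)\,\lambda(dy),\qquad
\nu(dz)=\nu_y(dx)\,\lambda(dy).
\]

Let $l\in F$ and $\varphi\in C_c^1(F)$, and let $g$ be $\cos h(\cdot)$ or $\sin h(\cdot)$ with $h\in E^*$. The field
\[
G(x+y)=g(y)\,\frac{\varphi(x)}{\xi(x)}\,l
\]
belongs to $\FCb^1(E\to E^*)$, since $h\circ q_F\in E^*$ and $\varphi/\xi\in C_c^1(F)$. We have $l(x+y)=\la l,x\ra_H$ and $\partial_l(1/\xi)(x)=\la l,x\ra_H/\xi(x)$, so \eqref{eq:div} gives $\nabla^*G(x+y)=-g(y)\,\partial_l\varphi(x)/\xi(x)$. Thus \eqref{eq:ibp} reads
\[
\int_{\tilde F}g(y)\left[-a(y)\int_{A_y}\partial_l\varphi\,d\cL^m\right]\lambda(dy)
=\int_{\tilde F}g(y)\left[\int_F\varphi(x)\,\frac{\la l,v(x+y)\ra_H}{\xi(x)}\,\nu_y(dx)\right]\lambda(dy).
\]
The two brackets are $\lambda$-integrable Borel functions of $y$. Since $h$ is arbitrary, they agree $\lambda$-a.e.\ by (a).

Let $l$ run through a basis of $F$. For each $n\ge1$, let $\varphi$ run through a countable $C^1$-dense subset of the $C^1$ functions supported in $B(0,n)$. For fixed $y$, both brackets are continuous in $\varphi$ on this space. Hence there is a single Borel $\lambda$-null set $N$ such that, for $y\notin N$,
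\begin{equation}\label{eq:fibre}
-a(y)\int_{A_y}\nabla\varphi\,d\cL^m
=\int_F\varphi(x)\,\frac{v(x+y)}{\xi(x)}\,\nu_y(dx)
\qquad\text{for all }\varphi\in C_c^1(F).
\end{equation}

Let $y\notin N$. If $a(y)>0$, we divide \eqref{eq:fibre} by $a(y)$, apply Theorem~\ref{th:euclid} to $A_y$, and multiply the result by $a(y)\xi$. This gives
\begin{equation}\label{eq:norm}
|v(x+y)|_H\,\nu_y(dx)=a(y)\,\bone_{\ds(A_y)}(x)\,\theta_F(dx).
\end{equation}
If $a(y)=0$, then \eqref{eq:fibre} forces $v(\cdot+y)=0$ $\nu_y$-a.e., and both sides of \eqref{eq:norm} are the zero measure. Evaluate \eqref{eq:norm} on $B_y$ and integrate against $\lambda(dy)$. Since $a\,d\lambda=d\mu_{\tilde F}$ and $B_y\cap\ds(A_y)=(B\cap\ds^FA)_y$, the result is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $s_m=|p_{F_m}\sigma|_H$, so that $s_m\uparrow1$ pointwise. Taking $F=F_m$ and $B=E\setminus\ds^{F_m}A$ in \eqref{eq:key} shows that $s_m=0$ $\nu$-a.e.\ outside $\ds^{F_m}A$. At every point, $s_m>0$ for all large $m$. Hence $\nu$-almost every point lies in $\ds^{F_m}A$ for all large $m$, that is,
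\begin{equation}\label{eq:carried}
\nu(E\setminus\ds A)=0.
\end{equation}

Given $B\in\fB(E)$, let $B_n=B\cap\bigcap_{m\ge n}\ds^{F_m}A$. Since $B_n\subset\ds^{F_m}A$ for $m\ge n$, \eqref{eq:key} gives
\[
\rho(B_n)=\lim_{m\to\infty}\rho_{F_m}(B_n)=\lim_{m\to\infty}\int_{B_n}s_m\,d\nu=\nu(B_n).
\]
The sets $B_n$ increase to $B\cap\ds A$. Therefore $\rho(B\cap\ds A)=\nu(B\cap\ds A)=\nu(B)$, which is \eqref{eq:main}. Substituting it in \eqref{eq:ibp} gives \eqref{eq:green}.

Finally, a set $C\subset\ds A$ belongs to $\fM^\rho(E)$ exactly when $C'\subset C\subset C''$ for some Borel sets with $\rho(C''\setminus C')=0$, and then $\rho(C)=\rho(C')$. We may replace $C''$ by $C''\cap\ds A$. As $\rho$ and $\nu$ agree on $\fB(\ds A)$, this describes precisely the completion of $(\nu,\fB(\ds A))$.
\end{proof}

\section{Concluding remarks}

\subsection{Remarks on the proof}

Slicing formulas are customarily proved through two opposite inequalities. The harder one bounds the integral of the variations of the sections by the variation of the whole. In Euclidean space it is obtained by smoothing and lower semicontinuity \cite[Section 3.11]{AFP}. In \cite[Proposition 3.2]{Hi} it is obtained by choosing almost optimal test fields measurably in $y$ and approximating them in a vector-valued Sobolev space. The passage to an identity of measures in \cite[Proposition 3.4]{Hi} then uses Hahn decompositions and jointly measurable Radon--Nikodym derivatives.

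These steps have no counterpart in Section~3, which never uses the supremum defining the perimeter. That almost every section has locally finite perimeter is read off from \eqref{eq:fibre}. Total variations cause no difficulty, because only the positive measure $\nu$ is disintegrated and the one Borel map $p_F\sigma$ supplies the density on every section. Nor do we slice the sections along $F_m$ a second time along $F_k$, as the proof of the main theorem in \cite{Hi} does.

The choice of $\lambda$ is what allows us to disintegrate before knowing anything about the sections. In general $\nu$ cannot be disintegrated over $\mu_{\tilde F}$. For example, if $A=\{l_2>0\}$ and $F=F_1$, then $\nu\circ q_F^{-1}$ is a nonzero measure carried by the $\mu_{\tilde F}$-null set $\{l_2=0\}$. The case $a(y)=0$ of \eqref{eq:fibre} shows that $p_F\sigma$ always vanishes over such a singular part.

\subsection{Remarks on the boundary}

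Equation \eqref{eq:carried} holds for every choice of the basis $\{l_i\}$. We thus recover the observation of \cite{Hi} that the boundaries associated with two bases differ by a $\|A\|_E$-null set.

Although the sets $\ds^{F_m}A$ need not be monotone in $m$, their indicator functions converge $\rho$-almost everywhere. In particular, the upper limit of these sets can replace $\ds A$ in Theorem~\ref{th:main}.

\begin{prop}
If $A\in\fB(E)$ has finite perimeter, then
\[
\rho\Bigl(\bigl(\limsup_{m\to\infty}\ds^{F_m}A\bigr)\setminus\ds A\Bigr)=0.
\]
\end{prop}

\begin{proof}
The set in question is $Z=\limsup_m Z_m$, where $Z_m=\ds^{F_m}A\setminus\ds A$. By \eqref{eq:key} and \eqref{eq:carried}, $\rho_{F_m}(Z_m)=0$. Hence, for every $k$,
\[
\rho_{F_k}(Z)\le\sum_{m\ge k}\rho_{F_k}(Z_m)\le\sum_{m\ge k}\rho_{F_m}(Z_m)=0 .
\]
Letting $k\to\infty$ gives $\rho(Z)=0$.
\end{proof}

\end{document}
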